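\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand\RR{\mathbb{R}}
\newcommand\FF{\mathcal{F}}
\newcommand\CC{\mathcal{C}}
\DeclareMathOperator\sP{P}
\DeclareMathOperator\sE{E}
\newcommand{\gst}{\geq_{\mathrm{st}}}
\newcommand{\lst}{\leq_{\mathrm{st}}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\tK}{\tilde{K}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Predicting the supremum: a short proof of the bang-bang principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A random walk or L\'evy process $X$ is to be stopped by time $T$, and the reward is a nonincreasing convex function of the distance from the stopped value to $\sup_{t\leq T}X_t$. Allaart proved that one should wait until time $T$ if $X$ is skewed to the right, and stop immediately if it is skewed to the left. This note gives a short proof. The key inequality for random walk is obtained from one supporting line of the reward function, and L\'evy processes are treated by sampling them on a grid. The process is never coupled with its dual. The argument covers Allaart's three theorems on L\'evy processes at once, and shows that a condition on the small jumps, whose necessity he left open, can be dropped.

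\bigskip
{\it AMS subject classification}: 60G40, 60G50, 60G51 (primary); 60E15 (secondary)

\bigskip
{\it Key words and phrases}: Optimal prediction; random walk; L\'evy process; stochastic order; supporting line; Lindley recursion
\end{abstract}

\section{Introduction}

The problem of predicting the supremum $M_T:=\sup_{0\leq t\leq T}X_t$ of a process $X$ asks for a stopping time that attains
\begin{equation}
\sup_{0\leq\tau\leq T}\sE[f(M_T-X_\tau)],
\label{eq:problem}
\end{equation}
where the reward function $f$ is nonincreasing. When $f$ is the indicator of $\{0\}$, the goal is to stop exactly at the top. When $f(x)=e^{-x}$, it is to sell a stock with price $e^{X_t}$ for as large a fraction of its highest price as possible.

The solution is often of ``bang-bang'' type, meaning that one of the constant rules $0$ and $T$ is optimal. Hlynka and Sheahan \cite{Hlynka} treated the first of the above rewards for symmetric random walks. Shiryaev et al.~\cite{SXZ} and Du Toit and Peskir \cite{DuToit} treated the second for Brownian motion with drift, and Yam et al.~\cite{YYZ} treated both for Bernoulli random walk. Allaart \cite{A1} found that, for the last two processes, convexity of $f$ is all that is needed. In \cite{A2} he went on to prove the principle for every random walk whose step $\xi$ is stochastically comparable with $-\xi$, and for three classes of L\'evy processes. Related work includes that of Ano and Ivanov \cite{AI} on time-changed Brownian motions, and a paper of Yam et al.~\cite{YYZ2} on other benchmarks, whose text was not available to the present author.

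The purpose of this note is to simplify the proof in \cite{A2}, which is the only proof of the general result known to the author. That proof constructs the walk and its dual on one probability space with ordered increments. It derives the key inequality by splitting an expectation according to the sign of $X_n$, transforming one part by time reversal of the pair $(M_n,X_n)$, estimating the other through the coupling, and recombining the two. For L\'evy processes the coupling is built again, first for finite L\'evy measure and then layer by layer from the L\'evy--It\^o decomposition, with an appeal to almost sure uniform convergence.

In Section \ref{sec:walk} we show that the key inequality is the expectation of a single pointwise estimate, \eqref{eq:tangent} below. Nothing has to be known about the joint law of $M_n$ and $X_n$, and so neither the splitting nor the coupling is required. One supermartingale then gives both halves of the principle. In Section \ref{sec:levy} the result for L\'evy processes is deduced from the result for random walk, using no property of the paths except right continuity. This answers a question raised in \cite{A2}: the extra condition on small jumps imposed there for unbounded or discontinuous $f$ is superfluous (Corollary \ref{cor:triplet}). No result of \cite{A1} or \cite{A2} is used in the proofs. Statements in \cite{A2} are numbered as in its arXiv version.

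\section{The maximum of a random walk} \label{sec:walk}

Let $\xi,\xi_1,\xi_2,\dots$ be independent and identically distributed real random variables, and put
\begin{equation*}
X_n:=\xi_1+\dots+\xi_n,\qquad M_n:=\max_{0\leq k\leq n}X_k,\qquad Z_n:=M_n-X_n,
\end{equation*}
with $X_0:=0$. Stopping times refer to any filtration $\{\FF_n\}$ to which the walk is adapted and for which $\xi_{n+1}$ is independent of $\FF_n$. We write $U\gst V$ if $\sP(U>a)\geq\sP(V>a)$ for all real $a$. Equivalently, $\sE[g(U)]\leq\sE[g(V)]$ for all bounded nonincreasing $g$, and it is enough to test continuous $g$.

\begin{theorem}[{Allaart \cite[Theorem 2.1]{A2}}] \label{thm:walk}
For every nonincreasing convex $f:[0,\infty)\to\RR$ and every horizon $N$, the supremum of $\sE[f(M_N-X_\tau)]$ over stopping times $\tau\leq N$ is attained
\begin{enumerate}[(i)]
\item by $\tau\equiv N$, when $\xi\gst-\xi$;
\item by $\tau\equiv 0$, when $\xi\lst-\xi$;
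\item by every $\tau$ such that almost surely $X_\tau=M_\tau$ or $\tau=N$, when $\xi\eqd-\xi$.
\end{enumerate}
\end{theorem}

\begin{remark} \label{rem:bounded}
The function $f$ may jump at $0$, and the expectations may equal $-\infty$. Nevertheless, it suffices to consider bounded continuous $f$. Indeed, the functions
\begin{equation*}
f^{(j)}(x):=\max\{f(x),\ f(0)-j(x\wedge 1)\},\qquad j=1,2,\dots,
\end{equation*}
are nonincreasing, convex, bounded and continuous, and they decrease pointwise to $f$. By monotone convergence, a rule that is optimal for every $f^{(j)}$ is optimal for $f$. This applies in continuous time as well, so in all proofs below $f$ is taken to be bounded and continuous.
\end{remark}

For bounded Borel functions $g$ on $[0,\infty)$, define
\begin{equation*}
Kg(z):=\sE\big[g\big((z-\xi)^+\big)\big],\qquad \tK g(z):=\sE\big[g\big((z+\xi)^+\big)\big].
\end{equation*}
These operators preserve inequalities and map nonincreasing functions to nonincreasing functions. Replacing $\xi$ by $-\xi$ interchanges them. Their powers satisfy
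\begin{equation}
K^ng(z)=\sE\big[g\big((z\vee M_n)-X_n\big)\big],\qquad \tK^ng(0)=\sE[g(M_n)],
\label{eq:lindley}
\end{equation}
and in particular $K^ng(0)=\sE[g(Z_n)]$. Both identities go back to Lindley \cite{Lindley}. The first holds because $W_n:=(z\vee M_n)-X_n$ satisfies $W_0=z$ and $W_{n+1}=(W_n-\xi_{n+1})^+$. The second holds because $M_{n+1}=(\xi_1+M_n')^+$, where $M_n'$ is a copy of $M_n$ independent of $\xi_1$.

The inequalities in the next lemma are those of \cite[Lemma 2.6 and Corollary 2.7]{A2}; what is new is their proof.

\begin{lemma} \label{lem:key}
Suppose $\xi\gst-\xi$. Let $z\geq 0$ and $f_z(x):=f(z\vee x)$. Then for all $n\geq 0$,
\begin{equation}
\tK^nf_z(0)\leq K^nf_z(0)\leq K^nf(z).
\label{eq:key}
\end{equation}
\end{lemma}

\begin{proof}
For bounded nonincreasing $g$ the hypothesis gives $\tK g\leq Kg$, and hence $\tK^ng\leq K^ng$ by induction. The choice $g=f_z$ yields the first inequality, and the choice $g(x)=(z-x)^+$ yields
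\begin{equation}
\sE[(z-M_n)^+]\leq\sE[(z-Z_n)^+].
\label{eq:means}
\end{equation}

The second inequality is an identity if $z=0$. If $z>0$, let $-c\leq 0$ be the slope of a supporting line of $f$ at $z$. The convex function $f(x)+cx$ is smallest at $z$, so on the half-line $[Z_n,\infty)$ it is smallest at $z\vee Z_n=Z_n+(z-Z_n)^+$. This half-line contains the point $(z\vee M_n)-X_n=Z_n+(z-M_n)^+$. Therefore
\begin{equation}
f\big((z\vee M_n)-X_n\big)-f(z\vee Z_n)\geq c\,\big[(z-Z_n)^+-(z-M_n)^+\big].
\label{eq:tangent}
\end{equation}
The left side has expectation $K^nf(z)-K^nf_z(0)$, and the right side has nonnegative expectation by \eqref{eq:means}.
\end{proof}

It remains to bound the reward for stopping by the reward for waiting until the end with the better of the two walks $\pm X$. This strategy comes from Du Toit and Peskir \cite{DuToit}, and is also followed in \cite{A1,A2,YYZ}.

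\begin{proof}[Proof of Theorem \ref{thm:walk}]
Put $R:=K$ in case (i) and $R:=\tK$ in case (ii). In both cases $Kg\leq Rg$ for bounded nonincreasing $g$, and
\begin{equation}
\sE[f(z\vee M_n)]=\tK^nf_z(0)\leq R^nf(z).
\label{eq:majorant}
\end{equation}
In case (i) this follows from \eqref{eq:key}, and in case (ii) it is the second inequality of \eqref{eq:key} for the step $-\xi$. The process $V_k:=R^{N-k}f(Z_k)$, $0\leq k\leq N$, is a supermartingale, because
\begin{equation*}
\sE[V_{k+1}\mid\FF_k]=KR^{N-k-1}f(Z_k)\leq V_k.
\end{equation*}
Since $M_N-X_k=Z_k\vee\max_{k\leq i\leq N}(X_i-X_k)$, inequality \eqref{eq:majorant} shows that $\sE[f(M_N-X_k)\mid\FF_k]\leq V_k$. Hence, for every stopping time $\tau\leq N$,
\begin{equation*}
\sE[f(M_N-X_\tau)]\leq\sE[V_\tau]\leq V_0=R^Nf(0).
\end{equation*}
By \eqref{eq:lindley}, the right side equals $\sE[f(M_N-X_N)]$ in case (i) and $\sE[f(M_N)]$ in case (ii). This proves (i) and (ii).

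In case (iii) we have $K=\tK$, so $M_n\eqd Z_n$ for all $n$. Let $\tau\leq N$ be any stopping time, and let $S:=\max_{\tau\leq i\leq N}X_i$. Given $\tau=k$, the variables $S-X_\tau$ and $S-X_N$ are distributed as $M_{N-k}$ and $Z_{N-k}$. Thus
\begin{equation}
\sE[f(S-X_\tau)-f(S-X_N)]=0.
\label{eq:symmetric}
\end{equation}
For $\tau$ as in (iii), we may replace $S$ by $M_N$ here: if $X_\tau=M_\tau$ then $S=M_N$, and if $\tau=N$ then the integrand vanishes either way. So $\tau$ does as well as the rule $N$, which is optimal by (i).
\end{proof}

\begin{remark}
Two classical ideas lie behind Lemma \ref{lem:key}. The inequality $\tK^ng\leq K^ng$ is the usual comparison of monotone Markov chains (Daley \cite{Daley}). The estimate \eqref{eq:tangent} reflects the fact that a sum with given marginals is smallest in the convex order when its terms are oppositely ordered (see Tchen \cite{Tchen}), as $Z_n$ and $(z-Z_n)^+$ are.
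\end{remark}

\section{The maximum of a L\'evy process} \label{sec:levy}

Now let $X=(X_t)_{t\geq 0}$ be a L\'evy process whose paths are right continuous with left limits, and let $M_t:=\sup_{0\leq s\leq t}X_s$. Stopping times refer to any filtration $\{\FF_t\}$ to which $X$ is adapted and for which $X_t-X_s$ is independent of $\FF_s$ whenever $s\leq t$. We first prove the principle under a hypothesis on the laws of the variables $X_t$, and then check that the conditions of \cite{A2} imply this hypothesis.

\subsection{Reduction to random walk}

\begin{theorem} \label{thm:levy}
For every nonincreasing convex $f:[0,\infty)\to\RR$ and every $T>0$, the supremum in \eqref{eq:problem} is attained
\begin{enumerate}[(i)]
\item by $\tau\equiv T$, when $X_t\gst-X_t$ for all $t$;
\item by $\tau\equiv 0$, when $X_t\lst-X_t$ for all $t$;
\item by every $\tau$ such that almost surely $X_\tau=M_\tau$ or $\tau=T$, when $X_t\eqd-X_t$ for all $t$.
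\end{enumerate}
\end{theorem}

\begin{proof}
By Remark \ref{rem:bounded}, we may assume $f$ is bounded and continuous. Fix a stopping time $\tau\leq T$, and put $h:=T/N$ and $\tau_N:=h\lceil\tau/h\rceil$. Then $(X_{kh})_{k\geq 0}$ is a random walk with step distributed as $X_h$, and $\tau_N/h\leq N$ is a stopping time of $\{\FF_{kh}\}$. By right continuity, as $N\to\infty$,
\begin{equation*}
X_{\tau_N}\to X_\tau,\qquad \max_{0\leq kh\leq T}X_{kh}\to M_T,\qquad \max_{\tau_N\leq kh\leq T}X_{kh}\to S:=\sup_{\tau\leq t\leq T}X_t.
\end{equation*}
Apply Theorem \ref{thm:walk} to this walk and this stopping time, and let $N\to\infty$. Bounded convergence shows that $\sE[f(M_T-X_\tau)]$ is at most $\sE[f(M_T-X_T)]$ in case (i), and at most $\sE[f(M_T)]$ in case (ii).

In case (iii), the identity \eqref{eq:symmetric}, which holds for all stopping times, gives in the limit $\sE[f(S-X_\tau)-f(S-X_T)]=0$. For $\tau$ as in (iii) we may replace $S$ by $M_T$ as before, so $\tau$ does as well as the optimal rule $T$.
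\end{proof}

\subsection{Conditions on the L\'evy measure}

Let $X$ have triplet $(\gamma,\sigma^2,\nu)$, so that $\sE[e^{iuX_t}]=e^{t\eta(u)}$ with
\begin{equation}
\eta(u)=i\gamma u-\frac{\sigma^2u^2}{2}+\int_{\RR\setminus\{0\}}\big(e^{iuy}-1-iuy\mathbf{1}_{\{|y|<1\}}\big)\,\nu(dy).
\label{eq:LK}
\end{equation}
For $0<\delta<1$, put $b_\delta:=\gamma-\int_{\delta<|y|<1}y\,\nu(dy)$. The following is the least restrictive of the notions of skew symmetry in \cite{A2}; see Subsection 3.3 of that paper.\footnote{The interval $(-\infty,-a)$ is misprinted there as $(-\infty,a)$.}

\begin{definition} \label{def:RSS}
Call $X$ {\em right skew symmetric} (RSS) if $\limsup_{\delta\downarrow 0}b_\delta\geq 0$ and
\begin{equation}
\nu\big((a,\infty)\big)\geq\nu\big((-\infty,-a)\big)\qquad\text{for all } a>0.
\label{eq:tails}
\end{equation}
Call $X$ {\em left skew symmetric} (LSS) if $-X$ is RSS, and {\em symmetric} if $\gamma=0$ and $\nu$ is invariant under $y\mapsto-y$.
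\end{definition}

The next lemma is a comparison of a well-known kind, proved by the usual compound Poisson approximation; compare Samorodnitsky and Taqqu \cite{ST} and Bergenthum and R\"uschendorf \cite{BR}.

\begin{lemma} \label{lem:triplet}
If $X$ is RSS, then $X_t\gst-X_t$ for all $t\geq 0$.
\end{lemma}

\begin{proof}
Let $\CC$ be the class of random variables $Y$ with $Y\gst-Y$. Testing against bounded continuous nonincreasing functions shows that $\CC$ is closed under independent sums, mixtures and limits in distribution. It contains the nonnegative constants and the centered normal variables. By taking complements, $Y\in\CC$ as soon as $\sP(Y>a)\geq\sP(Y<-a)$ for all $a\geq 0$.

Let $C^\delta$ be a compound Poisson process whose L\'evy measure is $\nu$ restricted to $\{|y|>\delta\}$. Its jumps belong to $\CC$, by \eqref{eq:tails} at the points $a\vee\delta$, and so $C_t^\delta\in\CC$. With $B$ an independent standard Brownian motion, it follows that
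\begin{equation}
b_\delta^+t+\sigma B_t+C_t^\delta\in\CC.
\label{eq:approx}
\end{equation}
The process $b_\delta t+\sigma B_t+C_t^\delta$ has the exponent \eqref{eq:LK} with the integral restricted to $\{|y|>\delta\}$, so its value at time $t$ tends to $X_t$ in distribution as $\delta\downarrow 0$. Since $b_\delta^+-b_\delta\to 0$ along some sequence $\delta\downarrow 0$, \eqref{eq:approx} gives $X_t\in\CC$.
\end{proof}

\begin{corollary} \label{cor:triplet}
For every nonincreasing convex $f:[0,\infty)\to\RR$, the rules in parts (i), (ii) and (iii) of Theorem \ref{thm:levy} are optimal when $X$ is RSS, LSS and symmetric, respectively.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:triplet} to $X$, to $-X$, or to both, and use Theorem \ref{thm:levy}.
\end{proof}

\begin{remark}
The corollary contains the three continuous-time theorems of \cite{A2}. Theorem 3.2 there is the case of finite $\nu$, in which $b_\delta$ converges to the drift of $X$. Theorem 3.13 is the case of bounded continuous $f$. Theorem 3.11 allows general $f$, and in the right skew case it assumes \eqref{eq:tails}, that $b_\delta$ has a finite nonnegative limit, and in addition that
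\begin{equation}
\nu(A)\geq\nu(-A)\quad\text{for all Borel sets } A\subset(0,\varepsilon),\ \text{for some }\varepsilon>0.
\label{eq:extra}
\end{equation}
Whether \eqref{eq:extra} is needed was left open in \cite{A2}, and the corollary shows that it is not. For example, let $\nu$ have unit atoms at $2\cdot 4^{-k}$ and $-4^{-k}$ for $k\geq 1$ and no other mass, and let $\gamma\geq 1/3$. Then \eqref{eq:extra} fails but $X$ is RSS, so waiting until time $T$ is optimal for every nonincreasing convex reward.
\end{remark}

\end{document}
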